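\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\A}{{\bf A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bs}{\backslash}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title{Commensurability of non-uniform tree lattices and central zeros of zeta functions}
\author{Claude}
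\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Abstract:~}
All uniform lattices of a locally finite tree are commensurable up to conjugacy, by the theorem of F.T. Leighton, H. Bass and R. Kulkarni. We solve the commensurability problem for the non-uniform lattices of a biregular tree which are geometrically finite and have residually finite cusp groups. When the commensurator is dense, the answer depends on the scattering matrices: they must be intertwined by a matrix of Laurent polynomials with non-negative coefficients, compatible with the cusp groups. As an application, the arithmetic lattices $\PGL_2(A)$ attached to two curves over finite fields are commensurable up to conjugacy in the automorphism group of their Bruhat-Tits tree if and only if the zeta functions of the curves vanish to the same order at $s=1/2$.
\par}

\section*{Introduction}

Much of the theory of tree lattices \cite{BL} comes from comparing the automorphism group of a locally finite tree with a simple algebraic group of rank one over a local field. Two basic problems make sense on both sides. One is to decide when two lattices are commensurable up to conjugacy. The other is to decide when the commensurator of a lattice is dense, a property which characterizes arithmetic groups by G.A. Margulis' criterion. For uniform tree lattices both problems are settled: there is at most one commensurability class \cite{Lei,BK}, and the commensurator is dense \cite{BK,Liu}.

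Let us fix some notation. Let $T$ be the biregular tree whose vertices of type $0$ and $1$ have degrees $q_0+1\geq 3$ and $q_1+1\geq 3$, and put $Q:=q_0q_1$. Let $G^\circ$ be the group of type-preserving elements of $G:={\rm Aut}(T)$. Passing to subgroups of index at most $2$, we only consider lattices contained in $G^\circ$. We write $\Gamma\sim\Gamma'$ if $g\Gamma g^{-1}\cap\Gamma'$ has finite index in $g\Gamma g^{-1}$ and in $\Gamma'$ for some $g\in G^\circ$, and we denote by $C(\Gamma)$ the commensurator of $\Gamma$ in $G^\circ$. (If $\tau\in G$ exchanges the types, commensurability up to conjugacy in $G$ means that $\Gamma\sim\Gamma'$ or $\Gamma\sim\tau\Gamma'\tau^{-1}$.) For non-uniform lattices the two problems read as follows.

\begin{quest}\label{q-class}
When do we have $\Gamma\sim\Gamma'$?
\end{quest}

\begin{quest}\label{q-dense}
When is $C(\Gamma)$ dense in $G^\circ$?
\end{quest}

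Question \ref{q-class} was posed by B. Farb and G.C. Hruska \cite{FH}; see also \cite[Problem 29]{FHT}. They obtained uncountably many classes by means of two invariants, the growth of the quotient graph and the growth of the vertex stabilizers. These invariants do not separate the most classical examples, the non-uniform lattices of $\PGL_2(F)$ for $F=\F_q(\!(t)\!)$, and to our knowledge it was not known whether those form one class or several. Concerning Question \ref{q-dense}, a first example with dense commensurator is due to M. Burger and Sh. Mozes \cite[Section 8.3]{BM}, and Sh. Mozes treated the Nagao lattice over a prime field \cite{Moz}. P. Abramenko and B. R\'emy \cite{AR} extended their method to lattices of directly split Nagao type, and deduced density for Moufang twin trees in which prenilpotent pairs of distinct root groups commute.

In this paper we answer both questions for geometrically finite lattices with residually finite cusp groups. We begin with the consequence which is easiest to state. Let $K$ be a global function field, $\infty$ a place of $K$ with residue field $\F_q$, and $A$ the ring of functions which are regular away from $\infty$. The image $\Gamma_A$ of $\GL_2(A)$ in $\PGL_2(K_\infty)\simeq\PGL_2(F)$ is a non-uniform lattice of the tree of valency $q+1$. Inside $\PGL_2(F)$, its commensurability class determines the field $K$. Inside $G$, it determines exactly one integer.

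\begin{theorem}\label{th-zeta}
Let $(K,\infty,A)$ and $(K',\infty',A')$ be as above, with the same $q$. Then $\Gamma_A$ and $\Gamma_{A'}$ are commensurable up to conjugacy in $G$ (equivalently, in $G^\circ$) if and only if
$${\rm ord}_{s=1/2}\,\zeta_K(s)={\rm ord}_{s=1/2}\,\zeta_{K'}(s).$$
\end{theorem}

For instance, every ordinary curve gives a lattice which is commensurable up to conjugacy with the Nagao lattice $\PGL_2(\F_q[t^{-1}])$. On the other hand, for each $q$ the lattices $\Gamma_A$ fall into infinitely many classes (\ref{ss-examples}).

We now turn to the general statement. We call a non-uniform geometrically finite lattice {\it cusped}; its quotient graph consists of a finite graph and finitely many cuspidal rays. All non-uniform lattices of rank one groups over non-archimedean local fields are of this kind \cite[Theorem 6.1]{Lub}, and so are the lattices of Nagao type on $T$. The cuspidal rays lift to a family of disjoint horoballs, whose stabilizers are the {\it cusp groups}. A cusp group is {\it self-similar} if it is commensurated by a hyperbolic automorphism fixing the centre of its horoball. The {\it scattering matrix} $\Phi(u)$ is the matrix of power series, indexed by the cusps, which counts horoballs according to their mutual distance. It only depends on the edge-indexed quotient graph. Finally, for a cusp $i$ of $\Gamma$ and a cusp $j$ of $\Gamma'$, a set $D_{ij}\subset\Z$ records the shifts of horoballs by which the two cusp groups can be made commensurable. Precise definitions are given in Section \ref{s-cusped}. Our main result is:

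\begin{theorem}\label{th-main}
Let $\Gamma$ and $\Gamma'$ be cusped lattices with scattering matrices $\Phi$ and $\Phi'$. Assume that the cusp groups of $\Gamma$ are residually finite and self-similar. Then $\Gamma\sim\Gamma'$ if and only if there is a non-zero matrix $M(u)$ of Laurent polynomials with non-negative rational coefficients, in which $M_{ij}$ only involves powers $u^k$ with $k\in D_{ij}$, such that
$$\Phi(u)\,M(u)=M\Bigl(\frac1{Qu}\Bigr)\,\Phi'(u).$$
\end{theorem}

The hypothesis on the cusp groups is exactly the answer to Question \ref{q-dense}.

\begin{theorem}\label{th-dense}
The commensurator of a cusped lattice is dense in $G^\circ$ if and only if all its cusp groups are residually finite and self-similar.
\end{theorem}

When some cusp group is not self-similar, the situation is rigid and Leighton's theorem survives in its usual form. Two lattices are then commensurable up to conjugacy as soon as their trees, decorated by the cusps, are isomorphic (Theorem \ref{th-rigid}).

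For lattices in $\PGL_2(F)$ the hypothesis of Theorem \ref{th-main} always holds and $D_{ij}=\Z$, so only the scattering matrices matter. If there is a single cusp, $\Phi$ is a rational function and we obtain an explicit complete invariant.

\begin{theorem}\label{th-one}
Let $\Gamma$ and $\Gamma'$ be type-preserving lattices of $\PGL_2(F)$ with one cusp each. Then $\Gamma\sim\Gamma'$ if and only if $\Phi$ and $\Phi'$ have the same zeros and poles, counted with multiplicities, on the positive real axis.
\end{theorem}

The substance of Theorem \ref{th-main} is the construction of a common finite cover from $M$. We first use incomplete Eisenstein series to turn $M$ into a solution of the linear gluing equations for such a cover. This solution is non-negative in the cusps but may have negative entries elsewhere. We then multiply $M$ by $u^n+(Qu)^{-n}$, which is how a Hecke operator of large degree acts on Eisenstein series in the arithmetic case. By equidistribution of long horospheres the solution becomes non-negative everywhere, and the cover can be assembled from stars and horoballs.

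Several ingredients come from elsewhere. Gluing equations go back to \cite{Lei,BK}, their formulation by doubly stochastic matrices is that of fractional isomorphisms \cite{RSU}, and solving them by Haar measure, as we do in the rigid case, is an idea of D.J. Woodhouse \cite{Woo} (see also \cite{She}). Eisenstein series and scattering on graphs with cusps are studied in \cite{Efr,APW,HK}. The shape of our criterion is reminiscent of W. Parry's finite equivalence theorem for Markov shifts \cite{Par}.

Our results do not cover lattices which are not geometrically finite, and we do not classify those having a cusp group which is not residually finite. Moreover, with several cusps Theorem \ref{th-main} gives a criterion rather than a list of invariants. This suggests:

\begin{quest}
For lattices of $\PGL_2(F)$ with an arbitrary number of cusps, is there a normal form for the scattering matrix which determines the commensurability class in $G$?
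\end{quest}

Here is the plan of the paper. Section \ref{s-cusped} introduces cusped lattices and their scattering matrices, and proves the necessity part of Theorem \ref{th-main}. Section \ref{s-proof} contains the construction of common covers, the proofs of Theorems \ref{th-main} and \ref{th-dense}, and the rigid case. Section \ref{s-appl} deals with $\PGL_2$ and ends with examples.

\section{Cusped lattices}\label{s-cusped}

We denote by $VT$ and $ET$ the sets of vertices and of unoriented edges of $T$, and we write $q_n$ for $q_{n\bmod 2}$. If a group $H$ acts on a set $X$ with finite stabilizers and $\psi$ is an invariant function, we put
$$\int_{H\bs X}\psi:=\sum_{x\in H\bs X}\frac{\psi(x)}{|H_x|}.$$
Passing to a subgroup of finite index multiplies this quantity by the index. If $X\to X_0$ is an equivariant map, it equals the sum over $x_0\in H\bs X_0$ of the same quantities for $H_{x_0}$ acting on the fibre of $x_0$. Both rules will be used without comment.

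\subsection{Height functions and cusp groups}
A {\it height function} is a map $b:VT\to\Z$, even exactly on the vertices of type $0$, such that every vertex $x$ has one neighbour of height $b(x)+1$ while its other neighbours have height $b(x)-1$. All increasing rays converge to the same end, the {\it centre} of $b$. Two height functions with the same centre differ by an even constant. The {\it horoball} of $b$ is the subtree $\{b\geq0\}$. The height $b(e)$ of an edge is the smaller of the heights of its endpoints.

If $b$ and $b'$ have distinct centres, $b+b'$ is equal to an even constant $-2d(b,b')$ on the line joining the centres, and decreases by $2$ at each step away from this line. The group $G^\circ$ acts by $(gb)(x)=b(g^{-1}x)$, and it is transitive on the pairs $(b,b')$ with a given value of $d(b,b')$.

\begin{definition}\label{def-cusped}
A discrete subgroup $\Gamma$ of $G^\circ$ is a {\it cusped lattice} if there is a non-empty $\Gamma$-invariant set $\cB$ of height functions such that:
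\begin{enumerate}
\item[(a)] the horoballs of the members of $\cB$ are pairwise disjoint;
\item[(b)] $\Gamma$ has finitely many orbits in $\cB$, and finitely many orbits of vertices outside these horoballs;
\item[(c)] for $b\in\cB$, the {\it cusp group} $\Gamma_b$ is transitive on the vertices with $b(x)=0$.
\end{enumerate}
The orbits $\cB_i$ $(i\in I)$ of $\Gamma$ in $\cB$ are the {\it cusps}, and the centres of the members of $\cB$ are the {\it cuspidal ends}. An edge $e$ is {\it deep} if $b(e)\geq0$ for some $b\in\cB$, and {\it shallow} otherwise.
\end{definition}

This restates the description of geometrically finite lattices by their quotient graphs \cite[Th\'eor\`eme 1.1]{Pau}. We fix such a set $\cB$ and representatives $b_i\in\cB_i$. Subtracting a positive even constant from all members of one cusp gives another admissible choice of $\cB$. By (a), each cuspidal end $\xi$ is the centre of exactly one $b\in\cB$, so that $\Gamma_\xi=\Gamma_b$. There are finitely many orbits of shallow edges.

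Put $\omega_i:=|\Gamma_x|^{-1}$, where $b_i(x)=0$. Define $\nu:\Z\to\Q$ by $\nu(0)=1$ and $\nu(n-1)=q_n\nu(n)$, so that $\nu(n+2)=\nu(n)/Q$.

\begin{fact}\label{fact-basic}
Let $b\in\cB_i$.
\begin{enumerate}
\item[(i)] For every $n\in\Z$ we have $\int_{\Gamma_b\bs\{e\,:\,b(e)=n\}}1=\omega_i\nu(n)$.
\item[(ii)] If $n\geq0$, then $\Gamma_b$ is transitive on the vertices and on the edges of height $n$. Their stabilizers in $\Gamma$ lie in $\Gamma_b$ and have order $1/(\omega_i\nu(n))$.
\item[(iii)] For any vertex $x$ and any $n$, only finitely many $b'\in\cB$ satisfy $b'(x)\geq-n$.
\item[(iv)] An end is cuspidal if and only if $|\Gamma_x|$ tends to infinity along the rays converging to it. In particular, commensurable cusped lattices have the same cuspidal ends.
\end{enumerate}
\end{fact}

{\it Proof.~}
An edge of height $n$ is determined by its lower endpoint, which lies on $q_n$ edges of height $n-1$. Together with (a) and (c), this gives (i) and (ii). The horoballs occurring in (iii) are disjoint and meet a fixed ball. Finally, a ray which does not converge to a cuspidal end passes infinitely often through vertices outside the horoballs, whose stabilizers have bounded order; with (ii) this gives (iv).
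\qed

\begin{definition}\label{def-shift}
Consider pairs $(V,b)$ where $b$ is a height function and $V<G^\circ$ fixes $b$. We write $(V,b)\approx(V',b')$ if there is $g\in G^\circ$ such that $gb=b'$ and $gVg^{-1}$ is commensurable with $V'$. The cusp group $\Gamma_b$ is {\it self-similar} if $(\Gamma_b,b)\approx(\Gamma_b,b+2k)$ for some $k\neq0$, called a {\it period}. If $\Gamma'$ is a second cusped lattice, with data $\cB'$, $b'_j$, $\omega'_j$ $(j\in J)$, we set
$$D_{ij}:=\{k\in\Z\mid(\Gamma_{b_i},b_i)\approx(\Gamma'_{b'_j},b'_j+2k)\}.$$
\end{definition}

The relation $\approx$ is an equivalence relation, compatible with adding the same even constant to both height functions. Hence $D_{ij}$ is invariant under translation by the periods of $\Gamma_{b_i}$, and it has at most one element if $\Gamma_{b_i}$ is not self-similar.

\subsection{Scattering matrices and intertwiners}
We denote by $*$ the involution of $\Q(u)$ given by $u^*=1/(Qu)$, and apply it to matrices entry by entry.

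\begin{definition}\label{def-phi}
The {\it scattering matrix} of $\Gamma$ is the matrix $\Phi$ of formal power series
$$\Phi_{ij}(u):=\frac1{\omega_i}\int_{\Gamma\bs\{(b,b')\in\cB_i\times\cB_j\,:\,b\neq b'\}}u^{d(b,b')}\qquad(i,j\in I).$$
An {\it intertwiner} for $(\Gamma,\Gamma')$ is a non-zero $I\times J$ matrix $M$ of Laurent polynomials with non-negative rational coefficients, such that $M_{ij}$ only involves powers $u^k$ with $k\in D_{ij}$, and
$$\Phi M=M^*\Phi'.$$
\end{definition}

Fix a vertex $x$ with $b_i(x)=0$. By condition (c), the coefficient of $u^d$ in $\Phi_{ij}$ is the number of horoballs of the cusp $j$ whose distance to the horoball of $b_i$ equals $2d>0$ and is attained at $x$. In particular it is a non-negative integer. If $\Omega$ is the diagonal matrix with entries $\omega_i$, then $\Omega\Phi$ is symmetric. The scattering matrix of spectral theory is $\Phi$ multiplied by a scalar factor which only depends on $T$ (Lemma \ref{lem-const}).

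\begin{prop}\label{prop-nec}
If two cusped lattices satisfy $\Gamma\sim\Gamma'$, there is an intertwiner for $(\Gamma,\Gamma')$.
\end{prop}

{\it Proof.~}
Conjugating $\Gamma'$ changes neither $\Phi'$ nor the sets $D_{ij}$, so we may assume that $\Delta:=\Gamma\cap\Gamma'$ has finite index in both groups. Let $\cP$ be their common set of cuspidal ends. An end $\xi\in\cP$ is the centre of some $b_\xi\in\cB_{i(\xi)}$ and of some $b'_\xi\in\cB'_{j(\xi)}$. Write $b_\xi=b'_\xi+2k(\xi)$; then $k(\xi)\in D_{i(\xi)j(\xi)}$. We set
$$M_{ij}:=\sum_{\xi\in\Delta\bs\cP,\ i(\xi)=i,\ j(\xi)=j}[\Gamma_\xi:\Delta_\xi]\,u^{k(\xi)}.$$
Let $S$ be the integral of $u^{d(b_\xi,b'_\eta)}$ over the $\Delta$-orbits of pairs $\xi\neq\eta$ with $i(\xi)=i$ and $j(\eta)=j$. We compute it in two ways. Fixing $\eta$ first and using $d(b_\xi,b'_\eta)=d(b_\xi,b_\eta)+k(\eta)$, we get
$$S=\sum_{\eta\in\Delta\bs\cP,\ j(\eta)=j}[\Gamma_\eta:\Delta_\eta]\,u^{k(\eta)}\,\omega_i\Phi_{i,i(\eta)}=\omega_i(\Phi M)_{ij}.$$
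Fixing $\xi$ first and using $d(b_\xi,b'_\eta)=d(b'_\xi,b'_\eta)-k(\xi)$, we get
$$S=\sum_{\xi\in\Delta\bs\cP,\ i(\xi)=i}[\Gamma'_\xi:\Delta_\xi]\,u^{-k(\xi)}\,\omega'_{j(\xi)}\Phi'_{j(\xi),j}.$$
The edges with $b'_\xi(e)=0$ are those with $b_\xi(e)=2k(\xi)$. Counting them modulo $\Delta_\xi$ by Fact \ref{fact-basic} (i) gives $[\Gamma'_\xi:\Delta_\xi]\,\omega'_{j(\xi)}=[\Gamma_\xi:\Delta_\xi]\,\omega_iQ^{-k(\xi)}$. Hence $S=\omega_i(M^*\Phi')_{ij}$.
\qed

\section{Proof of the main theorems}\label{s-proof}

In this section $\Gamma$ and $\Gamma'$ are cusped lattices and $\Pi:=\Gamma\times\Gamma'$. Objects attached to $\Gamma'$ carry a prime.

\subsection{Couplings and common covers}
We first write down the gluing equations for a common finite cover.

\begin{definition}\label{def-coupling}
A {\it coupling} is a $\Pi$-invariant function $m:ET\times ET\to\Q_{\geq0}$ with the following properties.
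\begin{enumerate}
\item[(a)] For any two vertices $x,x'$ of the same type, all row sums and all column sums of the square matrix $m_{x,x'}:=(m(e,e'))_{e\ni x,\,e'\ni x'}$ are equal to one another.
\item[(b)] For each edge $e$ the function $m(e,\cdot)$ is supported on finitely many $\Gamma'$-orbits, and it is non-zero if $e$ is shallow.
\item[(c)] There are rational numbers $c_{ijk}\geq0$ $(i\in I$, $j\in J$, $k\in D_{ij})$, almost all zero, such that whenever $b_i(e)=0$ we have
$$m(e,e')=|\Gamma_e|\sum_{j,k}c_{ijk}\;\#\{b'\in\cB'_j\mid b'(e')=-2k\}.$$
\end{enumerate}
\end{definition}

\begin{prop}\label{prop-glue}
Assume that the cusp groups of $\Gamma$ are residually finite and that there is a coupling $m$.
\begin{enumerate}
\item[(i)] There is $h\in G^\circ$ such that $h\Gamma h^{-1}$ is commensurable with $\Gamma'$.
\item[(ii)] Let $g_0\in G^\circ$ and let $S$ be a finite subtree disjoint from the horoballs of $\cB$. If all entries of $m_{y,g_0y}$ are positive for each vertex $y$ of $S$, then $h$ can be chosen to agree with $g_0$ on $S$.
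\end{enumerate}
\end{prop}

{\it Proof.~}
Call a vertex $x$ {\it inner} if $b(x)\geq1$ for some $b\in\cB$, and {\it outer} otherwise. There are finitely many $\Gamma$-orbits of outer vertices. Let $N>0$ be an integer, divisible enough for the finitely many multiplicities below to be integers.

\medskip
(1) {\it Blocks.}
For a subtree $X$, let $\hat X$ be $X$ together with one half-edge for each edge having exactly one endpoint in $X$. Let $g\in G^\circ$ and let $V<\Gamma\cap g^{-1}\Gamma'g$ stabilize $X$ and act freely on these half-edges. Embed $V$ in $\Pi$ by $v\mapsto(v,gvg^{-1})$. The {\it block} defined by $(X,g,V)$ is the induced $\Pi$-space $\Pi\times_V\hat X$, with the two maps to $T$
$$\pr[(\gamma,\gamma'),y]:=\gamma y,\qquad\pr'[(\gamma,\gamma'),y]:=\gamma'gy.$$
They are equivariant for the two projections of $\Pi$, and $\Pi$ acts freely on the half-edges of the block. The {\it label} of a half-edge is the pair of edges containing its two images. Its {\it type} is the type of the vertex to which it is attached.

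\medskip
(2) {\it Outer vertices.}
By (b), there are finitely many $\Pi$-orbits of pairs $(x,x')$ of vertices of the same type with $x$ outer and $m_{x,x'}\neq0$. Choose a representative of each. By (a) and Birkhoff's theorem, $m_{x,x'}=\sum_\sigma t_\sigma\sigma$ with rational $t_\sigma\geq0$, where $\sigma$ runs over the bijections from the edges at $x$ to the edges at $x'$. If all entries of $m_{x,x'}$ are positive we arrange that all $t_\sigma$ are positive, by first subtracting a small multiple of $\sum_\sigma\sigma$. Extend $\sigma$ to $g_\sigma\in G^\circ$ and take $Nt_\sigma/|\Pi_{(x,x')}|$ copies of the block defined by $(\{x\},g_\sigma,\{1\})$. For $e\ni x$ and $e'\ni x'$, the number of half-edges of these blocks having the type of $x$ and the label $(e,e')$ is
$$\frac N{|\Pi_{(x,x')}|}\sum_{(\gamma,\gamma')\in\Pi_{(x,x')}}m(\gamma^{-1}e,\gamma'^{-1}e')=Nm(e,e').$$

\medskip
(3) {\it Inner vertices.}
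Let $c_{ijk}>0$. As $k\in D_{ij}$, there is $g\in G^\circ$ with $gb_i=b'_j+2k$ such that $g\Gamma_{b_i}g^{-1}$ is commensurable with $\Gamma'_{b'_j}$. The edges of height $0$ for $b_i$ form one $\Gamma_{b_i}$-orbit, with finite stabilizers. By residual finiteness there is thus a subgroup $V$ of finite index in $\Gamma_{b_i}$ which acts freely on them. We may assume that $V':=gVg^{-1}$ lies in $\Gamma'_{b'_j}$, where it has finite index. Consider the block defined by $(\{b_i\geq1\},g,V)$. Its half-edges have type $1$. If $b_i(e)=0$, the number of those with label $(e,e')$ is
$$|\Gamma_e|\sum_{e_0\in V\bs\{b_i=0\}}\#\{\gamma'\in\Gamma'\mid\gamma'ge_0=e'\}.$$
The edges $ge_0$ represent the orbits of the free action of $V'$ on the edges of height $-2k$ for $b'_j$. Therefore this number equals
$$|\Gamma_e|\;\#\{\gamma'V'\in\Gamma'/V'\mid b'_j(\gamma'^{-1}e')=-2k\}=|\Gamma_e|\,[\Gamma'_{b'_j}:V']\;\#\{b'\in\cB'_j\mid b'(e')=-2k\}.$$
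We take $Nc_{ijk}/[\Gamma'_{b'_j}:V']$ copies of this block. By (c), the blocks of this step together have $Nm(e,e')$ half-edges with label $(e,e')$.

\medskip
(4) {\it Gluing.}
If both endpoints of $e$ are inner, no half-edge has a label $(e,e')$. Otherwise, by (2) and (3), there are $Nm(e,e')$ half-edges of each type with this label. The finite group $\Pi_{(e,e')}$ acts freely on both sets, so they are isomorphic $\Pi_{(e,e')}$-sets. Hence there is a $\Pi$-equivariant, label-preserving bijection from the half-edges of type $0$ to those of type $1$. Gluing along it, we obtain a non-empty graph $Y$ with an action of $\Pi$ and equivariant maps $\pr,\pr':Y\to T$. Both maps are bijective on stars. Since $T$ is a tree, both are isomorphisms on each connected component of $Y$.

\medskip
(5) {\it The conjugating element.}
Choose a component $Y_0$ and put $h:=\pr'\circ(\pr|_{Y_0})^{-1}\in G^\circ$. The fibre of $\pr$ over an outer vertex consists of finitely many $\Gamma'$-orbits and meets every component. So there are finitely many $\Gamma'$-orbits of components, and the stabilizer $\Gamma_0$ in $\Gamma$ of the orbit of $Y_0$ has finite index. For $\gamma\in\Gamma_0$ there is $\gamma'\in\Gamma'$ with $(\gamma,\gamma')Y_0=Y_0$, whence $h\gamma=\gamma'h$. Thus the lattice $h\Gamma_0h^{-1}$ is contained in $\Gamma'$, necessarily with finite index. This proves (i).

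\medskip
(6) {\it Prescribing $h$ on $S$.}
For $N$ large, each block of step (2) with $t_\sigma>0$ occurs at least as many times as $S$ has vertices. So we can select, in pairwise distinct copies of blocks, one star for each vertex $y$ of $S$, lying over $(y,g_0y)$ and with labels $(e,g_0e)$. The half-edges of these stars lie in pairwise distinct $\Pi$-orbits. We glue the stars together according to the edges of $S$, extend this equivariantly, and complete the bijection as in (4); the remaining half-edges of the two types are still equal in number for each label. Taking for $Y_0$ the component containing the selected stars proves (ii).
\qed

\subsection{Incomplete Eisenstein series}
Let $\cL$ be the space of $\Gamma$-invariant functions $ET\to\Q$ supported on finitely many orbits, with the scalar product $\langle\psi,\psi'\rangle:=\int_{\Gamma\bs ET}\psi\psi'$. For an edge $e$, let $\delta_e\in\cL$ be $|\Gamma_e|$ times the indicator function of $\Gamma e$, so that $\langle\psi,\delta_e\rangle=\psi(e)$. For $\epsilon\in\{0,1\}$, let $(R_\epsilon\psi)(e)$ be the average of $\psi$ over the $q_\epsilon$ edges other than $e$ which contain the endpoint of type $\epsilon$ of $e$. The operator $R_\epsilon$ is self-adjoint and satisfies $(R_\epsilon-1)(R_\epsilon+1/q_\epsilon)=0$.

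Let $\cF$ be the space of finitely supported functions $\Z\to\Q$, and let $1_n\in\cF$ be the indicator function of $n$. We let $u$ act on $\cF$ by $(uf)(n):=f(n-2)$. For the scalar product $(f,f'):=\sum_n\nu(n)f(n)f'(n)$, the adjoint of $u$ is $u^*$. There are operators on $\cF$, also denoted by $R_\epsilon$, such that $R_\epsilon(f\circ b)=(R_\epsilon f)\circ b$ for every height function $b$, and they commute with $u$. Reading indices modulo $2$, we have $R_n1_n=q_n^{-1}1_{n-1}$, and therefore
\begin{equation}\label{eq-walk}
u^{*k}1_n=(R_{n-1}R_n)^k1_n\qquad(k\geq0).
\end{equation}
For $f=(f_i)\in\cF^I$ we define
$$(\Theta f)(e):=\sum_{i\in I}\ \sum_{b\in\cB_i}f_i(b(e)).$$
By Fact \ref{fact-basic} the sum is finite and $\Theta f\in\cL$. Clearly $R_\epsilon\Theta=\Theta R_\epsilon$. Let $1_{i,n}\in\cF^I$ have $i$-th component $1_n$ and its other components zero. For a deep edge we have
\begin{equation}\label{eq-deep}
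\delta_e=|\Gamma_e|\,\Theta1_{i,n}\qquad\text{if }b_i(e)=n\geq0.
\end{equation}
So the image $\cE$ of $\Theta$ contains all functions in $\cL$ which vanish on the shallow edges. As there are finitely many orbits of shallow edges, it follows that $\cL=\cE\oplus\cC$, where $\cC$ is the orthogonal complement of $\cE$. Both summands are stable under $R_0$ and $R_1$.

\begin{lemma}\label{lem-adj}
Let $M$ be an intertwiner, and define the $J\times I$ matrix $M^\dagger$ by $M^\dagger_{ji}:=(\omega_i/\omega'_j)M_{ij}^*$. Then for $f\in\cF^I$ and $f'\in\cF^J$ we have
$$\langle\Theta f,\Theta Mf'\rangle=\langle\Theta'M^\dagger f,\Theta'f'\rangle.$$
\end{lemma}

{\it Proof.~}
For $f_1,f_2\in\cF$ put $\kappa(f_1,f_2):=\sum_{e\in ET}f_1(b(e))f_2(b'(e))$, where $b,b'$ are height functions with $d(b,b')=0$. This finite sum does not depend on the pair $(b,b')$. For a pair with $d(b,b')=d$, we can add $2d$ to either height function, so the same sum equals
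$$\kappa(f_1,u^df_2)=\kappa(u^df_1,f_2).$$
It vanishes for $d$ large. Hence $\kappa(f_1,\theta f_2)$ makes sense for any formal Laurent series $\theta\in\Q(\!(u)\!)$, and Laurent polynomials can be moved from one argument of $\kappa$ to the other.

For $f,\tilde f\in\cF^I$, the number $\langle\Theta f,\Theta\tilde f\rangle$ is an integral over the $\Gamma$-orbits of triples $(e,b,b')$. We separate the triples with $b=b'$ from the others. By Fact \ref{fact-basic} (i) and Definition \ref{def-phi},
$$\langle\Theta f,\Theta\tilde f\rangle=\sum_i\omega_i(f_i,\tilde f_i)+\sum_{i,l}\omega_i\,\kappa(f_i,\Phi_{il}\tilde f_l).$$
Apply this formula to the two sides of the lemma. The first terms agree by the definition of $M^\dagger$. The second terms are
$$\sum_{i,j}\omega_i\,\kappa\bigl(f_i,(\Phi M)_{ij}f'_j\bigr)\qquad\text{and}\qquad\sum_{i,j}\omega_i\,\kappa\bigl(f_i,(M^*\Phi')_{ij}f'_j\bigr),$$
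and these agree because $M$ is an intertwiner.
\qed

\medskip
The next lemma expresses the equidistribution of long horospheres. Its proof is the classical argument for products of projections \cite{Hal}. The {\it mean} of $\psi\in\cL$ is $\int_{\Gamma\bs ET}\psi\big/\int_{\Gamma\bs ET}1$.

\begin{lemma}\label{lem-equi}
For $f\in\cF^I$ and $e\in ET$, the number $\Theta\bigl((u^n+u^{*n})f\bigr)(e)$ tends to the mean of $\Theta f$ as $n\to\infty$.
\end{lemma}

{\it Proof.~}
By Fact \ref{fact-basic} (iii), $\Theta(u^nf)(e)=0$ for $n$ large. In view of (\ref{eq-walk}), it is enough to prove that $R^n\psi$ tends to the mean of $\psi$ in the real Hilbert space completion of $\cL$, for $R=R_0R_1$ and for $R=R_1R_0$. Decomposing $\psi$ into eigenvectors of $R_\epsilon$, we find
$$\|\psi-R_\epsilon\psi\|^2=\frac{q_\epsilon+1}{q_\epsilon-1}\bigl(\|\psi\|^2-\|R_\epsilon\psi\|^2\bigr).$$
Hence $R$ is a contraction and $\|\psi-R\psi\|^2\leq6(\|\psi\|^2-\|R\psi\|^2)$. Applying this to $R^n\psi$ shows that $R^n(1-R)\psi\to0$. So $R^n$ tends strongly to $0$ on the closure of the image of $1-R$, which is the orthogonal complement of the vectors fixed by the adjoint of $R$. By the displayed identity, such a vector is fixed by $R_0$ and by $R_1$, hence is constant. As $R$ fixes the constants, the lemma follows.
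\qed

\subsection{From intertwiners to couplings}
We come to the central step.

\begin{prop}\label{prop-coupling}
Assume that the cusp groups of $\Gamma$ are self-similar and that there is an intertwiner $M$ for $(\Gamma,\Gamma')$. Then there is a coupling. It can be chosen positive on any prescribed finite subset of $ET\times ET$.
\end{prop}

{\it Proof.~}
(1) {\it A solution with signs.}
If $\Theta'f'=0$, then Lemma \ref{lem-adj} with $f=Mf'$ shows that $\Theta Mf'$ has norm zero. In the same way, $\Theta f=0$ implies $\Theta'M^\dagger f=0$. So we can define linear maps $P:\cL'\to\cL$ and $P^\dagger:\cL\to\cL'$ by
$$P\Theta'f':=\Theta Mf',\qquad P|_{\cC'}:=0,\qquad P^\dagger\Theta f:=\Theta'M^\dagger f,\qquad P^\dagger|_{\cC}:=0.$$
They commute with $R_0$ and $R_1$, and by Lemma \ref{lem-adj} they are adjoint to each other. Put
$$m(e,e'):=(P\delta'_{e'})(e)=(P^\dagger\delta_e)(e').$$
This function is rational and $\Pi$-invariant, and $m(e,\cdot)\in\cL'$. Let $x\in e$ and $x'\in e'$ be the endpoints of type $\epsilon$. The relation $(1+q_\epsilon R_\epsilon)P\delta'_{e'}=P(1+q_\epsilon R_\epsilon)\delta'_{e'}$, evaluated at $e$, reads
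$$\sum_{e_1\ni x}m(e_1,e')=\sum_{e_2\ni x'}m(e,e_2).$$
This is condition (a) of Definition \ref{def-coupling}.

\medskip
(2) {\it Deep edges.}
If $b_i(e)=n\geq0$, then $m(e,\cdot)=|\Gamma_e|\,\Theta'M^\dagger1_{i,n}$ by (\ref{eq-deep}), and this function is non-negative. For $n=0$ we obtain condition (c), with $c_{ijk}$ the coefficient of $u^{-k}$ in $M^\dagger_{ji}$; it vanishes unless $k\in D_{ij}$. Likewise, if $b'_j(e')=n\geq0$, then $m(\cdot,e')=|\Gamma'_{e'}|\,\Theta M1_{j,n}$ is non-negative. So $m(e,e')$ can only be negative when $e$ and $e'$ are both shallow.

\medskip
(3) {\it Shallow edges.}
Let $n$ run through the positive common multiples of chosen periods of the groups $\Gamma_{b_i}$. The scalar $u^n+u^{*n}$ is $*$-invariant and $D_{ij}\pm n=D_{ij}$. Hence $M_n:=(u^n+u^{*n})M$ is again an intertwiner, with $M_n^\dagger=(u^n+u^{*n})M^\dagger$. Let $m_n$ be the function attached to $M_n$ in (1).

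Fix $e$ and $e'$, and write the $\cE'$-component of $\delta'_{e'}$ as $\Theta'f'$. Then
$$m_n(e,e')=\Theta\bigl((u^n+u^{*n})Mf'\bigr)(e).$$
By Lemma \ref{lem-equi} this tends to the mean of $\Theta Mf'$, which does not depend on $e$. Using $M_n^\dagger$ instead, we see that the limit does not depend on $e'$. It is therefore a constant $\alpha$. To evaluate it, choose a non-zero column $j$ of $M$ and an edge with $b'_j(e')=0$. Then $\alpha$ is the mean of the non-zero, non-negative function $|\Gamma'_{e'}|\,\Theta M1_{j,0}$, so $\alpha>0$.

The pairs of shallow edges form finitely many $\Pi$-orbits. For $n$ large, $m_n$ is thus positive on all of them and on the prescribed finite set. By (1) and (2), it is a coupling.
\qed

\medskip
{\it Proof of Theorem \ref{th-main}.~}
The condition is necessary by Proposition \ref{prop-nec}, and sufficient by Propositions \ref{prop-coupling} and \ref{prop-glue} (i).
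\qed

\subsection{Rigid cusps and density}
If $b$ is any height function centred at a cuspidal end of $\Gamma$, we call the $\approx$-class of $(\Gamma_b,b)$ the {\it colour} of $b$. By Fact \ref{fact-basic} (iv), $C(\Gamma)$ permutes the cuspidal ends, and it preserves colours. The following function plays the role of the level function of \cite{AR}.

\begin{lemma}\label{lem-level}
Assume that some cusp group of $\Gamma$ is not self-similar. Then there is a function $\ell:VT\to\Z$ with the following properties.
\begin{enumerate}
\item[(i)] It is invariant under each $g\in G^\circ$ which permutes the cuspidal ends and preserves colours.
\item[(ii)] For each cuspidal end $\xi$ there is a height function $b_\xi$ centred at $\xi$ which eventually agrees with $|\ell|$ along any ray converging to $\xi$.
\end{enumerate}
\end{lemma}

{\it Proof.~}
Suppose that $\Gamma_{b_i}$ is not self-similar, and let $\cR$ be the set of height functions having the colour of $b_i$. Each cuspidal end is the centre of at most one member of $\cR$, so $\cR$ consists of finitely many $\Gamma$-orbits. By Fact \ref{fact-basic} (iii), $\ell(x):=\max_{b'\in\cR}b'(x)$ is well defined. It satisfies (i).

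Let $b\in\cB$, and let $\ell_1$ be the maximum of those $b'\in\cR$ whose centre differs from that of $b$. Such $b'$ exist, since $\Gamma$ has finite covolume and hence, by Fact \ref{fact-basic} (i), fixes no member of $\cB$. Being $\Gamma_b$-invariant, $\ell_1$ is equal to an even constant $C$ on $\{b=0\}$. Let $b(x)\geq0$. The ray from $x$ to the centre of such a $b'$ meets $\{b=0\}$ after at least $b(x)$ steps, so $\ell_1(x)\leq C-b(x)$. Equality holds because $\ell_1$ is $1$-Lipschitz. On the horoball of $b$, the function $\ell$ is therefore either $C-b$, or $\max(C-b,b+C')$ for an even constant $C'$. This gives (ii).
\qed

\medskip
{\it Proof of Theorem \ref{th-dense}.~}
Assume that the cusp groups are residually finite and self-similar. Let $g_0\in G^\circ$ and let $S$ be a finite subtree. We choose $\cB$ so that its horoballs miss $S$. The identity matrix is an intertwiner for $(\Gamma,\Gamma)$. By Propositions \ref{prop-coupling} and \ref{prop-glue} (ii), some $h\in C(\Gamma)$ agrees with $g_0$ on $S$. So $C(\Gamma)$ is dense.

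Conversely, assume that $C(\Gamma)$ is dense. The intersection of all finite index subgroups of $\Gamma$ is a discrete subgroup normalized by $C(\Gamma)$, hence by $G^\circ$. As $G^\circ$ is simple \cite{Tit} and not discrete, this intersection is trivial. So $\Gamma$ and its cusp groups are residually finite. If a cusp group were not self-similar, the unbounded function $\ell$ of Lemma \ref{lem-level} would be invariant under $C(\Gamma)$, hence under $G^\circ$. This is impossible because $G^\circ$ has only two orbits of vertices.
\qed

\medskip
The next theorem, together with Theorem \ref{th-main}, answers Question \ref{q-class} for all cusped lattices with residually finite cusp groups.

\begin{theorem}\label{th-rigid}
Let $\Gamma$ and $\Gamma'$ be cusped lattices. Assume that the cusp groups of $\Gamma$ are residually finite and that one of them is not self-similar. Then $\Gamma\sim\Gamma'$ if and only if some $g\in G^\circ$ maps the set of cuspidal ends of $\Gamma$ onto that of $\Gamma'$, and satisfies $(\Gamma_b,b)\approx(\Gamma'_{gb},gb)$ for every height function $b$ centred at a cuspidal end of $\Gamma$.
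\end{theorem}

{\it Proof.~}
An element conjugating $\Gamma$ to a lattice commensurable with $\Gamma'$ has these properties. For the converse we replace $\Gamma'$ by $g^{-1}\Gamma'g$. The two lattices then have the same cuspidal ends and define the same colours. Both preserve the function $\ell$ of Lemma \ref{lem-level}, hence the family $(b_\xi)$. For $N$ large we may therefore take $\cB=\cB'=\{b_\xi-2N\}$.

Let $H$ be the group of elements of $G^\circ$ which preserve $\cB$ and the colours of its members. It is closed by Fact \ref{fact-basic} (iii). It contains the lattices $\Gamma$ and $\Gamma'$, so it is unimodular. Let $\mu$ be a Haar measure of $H$ which is rational on compact open subgroups, and put
$$m(e,e'):=\mu\{h\in H\mid he=e'\}.$$
This function is rational and $\Pi$-invariant. All row and column sums of $m_{x,x'}$ are equal to $\mu\{h\in H\mid hx=x'\}$. The support of $m(e,\cdot)$ is the orbit $He$. It consists either of shallow edges, or of deep edges of one fixed height, so it is a finite union of $\Gamma'$-orbits. If $b_i(e)=0$, then $He$ is the set of edges of height $0$ for the members of $Hb_i$. So condition (c) of Definition \ref{def-coupling} holds, with $c_{ij0}=\mu(H_e)/|\Gamma_e|$ when $\cB'_j\subset Hb_i$ and all other $c_{ijk}$ equal to zero. Note that $0\in D_{ij}$ when $\cB'_j\subset Hb_i$, because $H$ preserves colours. Thus $m$ is a coupling, and Proposition \ref{prop-glue} (i) applies.
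\qed

\section{Applications to lattices of $\PGL_2$}\label{s-appl}

We now solve the equation $\Phi M=M^*\Phi'$ when both scattering matrices reduce to scalars. This happens for lattices with one cusp and for the lattices $\Gamma_A$.

\subsection{The scalar case}
Let $\Gamma$ be a cusped lattice. For a vertex $x$ of type $0$ and a cusp $j$, the {\it Eisenstein series}
$$E_j(x):=\sum_{b\in\cB_j}u^{-b(x)/2}$$
is an element of $\Q(\!(u)\!)$ by Fact \ref{fact-basic} (iii). We put
$$c(u):=1+\sum_{n\geq1}(q_n-1)q_{n-1}\cdots q_1\,u^n=\frac{(1-u)(1+q_1u)}{1-Qu^2}.$$

\begin{lemma}\label{lem-const}
If $b_i(x)=2n\geq0$, then $E_j(x)=\delta_{ij}u^{-n}+(Qu)^nc(u)\Phi_{ij}(u)$.
\end{lemma}

{\it Proof.~}
The term $b=b_i$ gives $\delta_{ij}u^{-n}$. The group $\Gamma_{b_i}$ is transitive on the vertices $y$ with $b_i(y)=2n$, and their stabilizers have order $Q^n/\omega_i$. So the other terms add up to
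$$\frac{Q^n}{\omega_i}\int_{\Gamma_{b_i}\bs(\cB_j-\{b_i\})}\ \sum_{b_i(y)=2n}u^{-b(y)/2}.$$
One vertex $y$ lies on the line joining the centres of $b_i$ and $b$, and it has $b(y)=-2n-2d(b_i,b)$. For $l\geq1$ there are $(q_l-1)q_{l-1}\cdots q_1$ vertices $y$ at distance $l$ from this line, and for them $b(y)$ is smaller by $2l$. The inner sum is therefore $u^{n+d(b_i,b)}c(u)$.
\qed

\begin{lemma}\label{lem-one}
If $\Gamma$ has one cusp, then $\varphi:=c\,\Phi$ is a rational function and $\varphi\varphi^*=1$.
\end{lemma}

{\it Proof.~}
Let $E$ be the Eisenstein series. Its sum over the vertices at distance $2$ from $x$ is $\lambda E(x)$, where $\lambda:=u^{-1}+(q_1-1)+Qu=\lambda^*$. Let $x_0$ and $x_1$ be vertices of heights $0$ and $2$ for some $b\in\cB$. Let $X$ be the finite set of orbits of vertices of type $0$ at which all members of $\cB$ are $\leq0$. A vertex at distance $2$ from such a vertex lies in one of these orbits or in $\Gamma x_1$. Hence $(\lambda-B)E|_X=E(x_1)v$ for some integer matrix $B$ and some integer vector $v$. As $\lambda-B$ is invertible over $\Q(\lambda)$, we get $E(x_0)=\mu E(x_1)$ with $\mu\in\Q(\lambda)$, so that $\mu^*=\mu$. By Lemma \ref{lem-const} this means $1+\varphi=\mu(u^{-1}+Qu\varphi)$, that is
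$$(1-Qu\mu)\,\varphi=-(1-Qu\mu)^*.$$
Since $\mu$ is $*$-invariant and $1/(Qu)$ is not, $1-Qu\mu\neq0$. The lemma follows.
\qed

\medskip
Fix an integer $r\geq1$ such that $Q^{1/r}$ is rational. Put $u=z^r$, and extend $*$ to $\Q(z)$ by $z^*:=Q^{-1/r}z^{-1}$. We say that $\varphi\in\Q(z)$ is a {\it scattering function} of $\Gamma$ if $\varphi\varphi^*=1$ and if there is a column vector $a$, whose entries are integral powers of $z$, such that
$$c\,\Phi\,a=\varphi\,a^*\qquad\text{in }\Q(\!(z)\!)^I.$$

\begin{prop}\label{prop-scalar}
Let $\Gamma$ and $\Gamma'$ be cusped lattices with scattering functions $\varphi$ and $\varphi'$. Assume that the cusp groups of $\Gamma$ are residually finite and that $D_{ij}=\Z$ for all $i,j$. Then $\Gamma\sim\Gamma'$ if and only if $\varphi/\varphi'$ has neither zeros nor poles for $z>0$.
\end{prop}

{\it Proof.~}
The condition $D_{ij}=\Z$ implies self-similarity, so by Theorem \ref{th-main} we have to decide whether there is an intertwiner. Let $a,a'$ be the vectors attached to $\varphi,\varphi'$, and consider the row vectors $\beta:={}^ta\,\Omega$ and $\beta':={}^ta'\,\Omega'$. As $\Omega\Phi$ and $\Omega'\Phi'$ are symmetric, we have $c\,\beta\Phi=\varphi\beta^*$ and $c\,\beta'\Phi'=\varphi'\beta'^*$.

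Let $M$ be an intertwiner. Then $w:=\beta^*Ma'$ is a non-zero Laurent polynomial with non-negative coefficients, and
$$\varphi w=c\,\beta\Phi Ma'=c\,\beta M^*\Phi'a'=\varphi'\beta M^*a'^*=\varphi'w^*.$$
So $\varphi/\varphi'=w^*/w$ is finite and positive for $z>0$.

Conversely, assume that $\rho:=\varphi/\varphi'$ has neither zeros nor poles for $z>0$. The Laurent expansions of $\varphi$ and $\varphi'$ at $0$ have non-negative coefficients, so $\rho$ is positive for $z>0$. Hence so is $\theta:=1+\rho^*$, and $\rho\rho^*=1$ gives $\rho\theta=\theta^*$. Write $\theta=\theta_1/\theta_2$ with polynomials $\theta_1,\theta_2\in\Q[z]$ which are positive for $z>0$. The Laurent polynomial $w_0:=\theta_1\theta_2^*=\theta\,\theta_2\theta_2^*$ is positive for $z>0$ and satisfies $\rho w_0=w_0^*$. By P\'olya's theorem \cite[Theorem 56]{HLP}, positivity implies that $(1+z)^nw_0$ has non-negative coefficients for some $n$. Put
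$$w:=(1+z)^{n+r}(1+z^*)^{n+r}w_0,\qquad\tilde M:=w\,a\,\beta'^*.$$
Then $\varphi w=\varphi'w^*$, and consequently
$$c\,\Phi\tilde M=\varphi w\,a^*\beta'^*=\varphi'w^*a^*\beta'^*=c\,\tilde M^*\Phi'.$$
The entries of $\tilde M$ have non-negative coefficients, and each of them involves exponents of $z$ in every residue class modulo $r$. Let $M$ be obtained from $\tilde M$ by keeping only the terms whose exponent is divisible by $r$. Then $M\neq0$, and $\Phi M=M^*\Phi'$ because $\Phi$ and $\Phi'$ are series in $z^r$. So $M$ is an intertwiner.
\qed

\subsection{Cusp groups in $\PGL_2$}
From now on $F=\F_q(\!(t)\!)$ with $q=p^r$ and $p$ prime, and $T$ is the Bruhat-Tits tree of $\PGL_2(F)$. Thus $q_0=q_1=q$ and $Q=q^2$. The type-preserving non-uniform lattices of $\PGL_2(F)$ are cusped \cite[Theorem 6.1]{Lub}.

\begin{lemma}\label{lem-pgl}
Let $\Gamma$ and $\Gamma'$ be two such lattices. Their cusp groups are residually finite, and $D_{ij}=\Z$ for all $i,j$.
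\end{lemma}

{\it Proof.~}
We view the vertices of $T$ as the balls of $F$, and let $b$ be the height function given by the logarithm of the radius to the base $q$. The type-preserving subgroup of $\PGL_2(F)$ is transitive on height functions. Given $i,j,k$, we may therefore conjugate the two lattices so that $b_i=b'_j+2k=b$. The two cusp groups then lie in the affine group $F^\times\ltimes F$. They are unions of finite groups, so their images in $F^\times$ lie in $\F_q^\times$. Hence their subgroups of translations $V$ and $V'$ have finite index. These are $\F_p$-vector spaces, which proves residual finiteness.

The groups $V$ and $V'$ are discrete in $F$ and have finitely many orbits on $\{b=0\}$. So there is a ball $B$ centred at $0$ with $V+B=V'+B=F$. The groups $V\cap B$ and $V'\cap B$ are finite. Choosing complements, we get subgroups of finite index $V_0<V$ and $V'_0<V'$ with $F=V_0\oplus B=V'_0\oplus B$. Let $g$ be the additive bijection of $F$ which is the identity on $B$ and sends each $v\in V_0$ to the element of $V_0'$ congruent to $v$ modulo $B$. Since $g(y)-y\in B$ for all $y$, the map $g$ is an isometry. It induces an element of $G^\circ$ which fixes $b$ and conjugates $V_0$ to $V'_0$. Hence $k\in D_{ij}$.
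\qed

\medskip
{\it Proof of Theorem \ref{th-one}.~}
By Lemma \ref{lem-one}, $c\,\Phi$ and $c\,\Phi'$ are scattering functions, with $a=a'=1$. Lemma \ref{lem-pgl} allows us to apply Proposition \ref{prop-scalar}, and $z\mapsto z^r=u$ is an analytic diffeomorphism of the positive real axis.
\qed

\subsection{Arithmetic lattices}
Let $K$, $\infty$ and $A$ be as in the introduction, and identify $K_\infty$ with $F$. Let $q_K$ be the order of the constant field of $K$, $g_K$ its genus and $\A$ its ring of ad\`eles. The units of $A$ are constants, so $\Gamma_A$ preserves types. Its cuspidal ends are the points of ${\bf P}^1(K)$ \cite[II.2]{Ser}.

For a line $\xi=Kw$ in $K^2$ and $g\in\GL_2(\A)$, put
$$H_\xi(g):=|\det g|^{-1}\prod_v\|g_v^{-1}w\|_v^{-2},$$
where $\|\cdot\|_v$ is the maximum norm on $K_v^2$ for the normalized absolute value. The series $E(g,s):=\sum_\xi H_\xi(g)^s$ converges for $s>1$. It is invariant under the centre, under $\GL_2(K)$ on the left, and under $\prod_v\GL_2(\mathcal O_v)$ on the right. We use the classical formula for its constant term \cite{Har,Li}. If $N_\xi$ is the unipotent radical of the stabilizer of $\xi$ and $dn$ has total mass $1$, then
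\begin{equation}\label{eq-harder}
\int_{N_\xi(K)\bs N_\xi(\A)}E(ng,s)\,dn=H_\xi(g)^s+\varphi_K(s)H_\xi(g)^{1-s},\qquad\varphi_K(s):=q_K^{1-g_K}\,\frac{\zeta_K(2s-1)}{\zeta_K(2s)}.
\end{equation}
We put $z=p^{-2s}$. Then $u=q^{-2s}$, the involution $*$ becomes $s\mapsto1-s$, and $\varphi_K\in\Q(z)$.

\begin{lemma}\label{lem-arith}
The function $\varphi_K$ is a scattering function of $\Gamma_A$.
\end{lemma}

{\it Proof.~}
The functional equation of $\zeta_K$ gives $\varphi_K\varphi_K^*=1$. Restricted to $\GL_2(F)$, the functions $H_\xi$ and $E(\cdot,s)$ become functions on $VT$. We give type $0$ to the standard vertex. The function $H_\xi$ is multiplied by $q$ at each step towards $\xi$, and its values on vertices of type $0$ are even powers of $p$. Moreover $H_{\gamma\xi}(\gamma x)=H_\xi(x)$ for $\gamma\in\Gamma_A$. Hence there are integers $t_j$ such that $H_\xi=p^{2t_j}q^b$ whenever $\xi$ is the centre of $b\in\cB_j$. With $a_j:=z^{-t_j}$ we get $E(x,s)=\sum_ja_jE_j(x)$ on the vertices of type $0$.

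Let $\xi$ be the centre of $b_i$, and let $g\in\GL_2(F)$ represent a vertex $x$ with $b_i(x)=0$. Let $U$ be the open subgroup of the finite ad\`elic points of $N_\xi$ which lie in $\prod_{v\neq\infty}\GL_2(\mathcal O_v)$. By strong approximation, $N_\xi(\A)=N_\xi(K)N_\xi(F)U$. So each value $E(ng,s)$ in (\ref{eq-harder}) is of the form $E(n_\infty x,s)$ with $n_\infty\in N_\xi(F)$. Since $b_i(n_\infty x)=0$, the vertex $n_\infty x$ lies in the $\Gamma_A$-orbit of $x$. The integrand is therefore constant, and $E(x,s)=a_i+\varphi_Ka_i^*$. On the other hand, Lemma \ref{lem-const} gives $E(x,s)=a_i+c\,(\Phi a)_i$; the series involved have non-negative terms, so this identity holds numerically for $s>1$. Hence $c\,\Phi a=\varphi_Ka^*$ for small $z>0$, and thus in $\Q(\!(z)\!)^I$.
\qed

\medskip
{\it Proof of Theorem \ref{th-zeta}.~}
The group $\PGL_2(K)$ commensurates $\Gamma_A$ and contains elements exchanging the types. So it makes no difference whether we conjugate in $G$ or in $G^\circ$. By Lemmas \ref{lem-pgl} and \ref{lem-arith} and Proposition \ref{prop-scalar}, we have $\Gamma_A\sim\Gamma_{A'}$ if and only if $\varphi_K$ and $\varphi_{K'}$ have the same zeros and poles, with multiplicities, for real $s$.

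The real poles of $\zeta_K$ are $0$ and $1$, and they are simple. By Weil's Riemann hypothesis for curves, its only possible real zero is $1/2$; let $n_K$ be the order of vanishing there. The real divisor of $\varphi_K$ therefore consists of a simple zero at $0$, a simple pole at $1$, a zero of order $n_K$ at $3/4$ and a pole of order $n_K$ at $1/4$. The two divisors coincide if and only if $n_K=n_{K'}$.
\qed

\subsection{Examples}\label{ss-examples}
We first illustrate Theorem \ref{th-zeta}, and then return to lattices of Nagao type.

\begin{example}
The zeta function of a rational function field has no zeros. So $\Gamma_A$ is commensurable up to conjugacy with the Nagao lattice if and only if $\sqrt{q_K}$ is not an eigenvalue of Frobenius for the curve of $K$. This holds for every ordinary curve.

For a case where it fails, write $\F_4=\F_2(\omega)$ and consider the elliptic curves $y^2+y=x^3$ and $y^2+y=x^3+\omega$, with $\infty$ the point at infinity. They have $9$ rational points and $1$ rational point respectively. The numerators of their zeta functions are thus $(1+2\cdot4^{-s})^2$ and $(1-2\cdot4^{-s})^2$. On the tree of valency $5$, the first curve gives a lattice which is commensurable up to conjugacy with $\PGL_2(\F_4[t^{-1}])$. The second does not, although it is a twist of the first and its lattice has a single cusp.
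\end{example}

\begin{example}
For each $q$, the lattices $\Gamma_A$ fall into infinitely many classes. To see this we use an argument of O. Gabber \cite{Gab}. By Honda-Tate theory \cite{Tat}, some abelian variety $B$ over $\F_q$ has $\sqrt q$ as an eigenvalue of Frobenius. Any finite set of closed points of $B^n$ lies on a smooth, projective, geometrically irreducible curve in $B^n$ defined over $\F_q$ \cite[Section 3]{Poo}. Take such a curve through all $l$-torsion points, for a prime $l\neq p$. It contains the rational point $0$, which we choose as $\infty$. The image of its Jacobian in $B^n$ is an abelian subvariety containing all $l$-torsion points, hence is $B^n$. So the zeta function of the curve vanishes to order at least $n$ at $1/2$, and Theorem \ref{th-zeta} gives the claim.
\end{example}

\begin{example}
B. Farb and G.C. Hruska single out the case where the quotient graph is a ray \cite{FH}. Let $\Gamma$ and $\Gamma'$ be lattices of Nagao type on a biregular tree, with residually finite cusp groups and with vertices of level $0$ of type $0$. Each has one cusp, and we take as horoballs the connected components of the set of vertices of level at least $2$. The local description in \cite[Section 1.1]{AR} shows that some $g\in G^\circ$ carries one level function to the other, so $\Phi=\Phi'$. Write $D$ for the single set $D_{ij}$. We claim that $\Gamma\sim\Gamma'$ if and only if $D$ contains both $k$ and $-k$ for some $k\in\Z$.

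Indeed, an intertwiner satisfies $M=M^*$, so the condition is necessary by Proposition \ref{prop-nec}. If it holds and the cusp group of $\Gamma$ is self-similar, Theorem \ref{th-main} applies with $M=u^k+u^{*k}$. If it holds and the cusp group is not self-similar, then $k=0$ and Theorem \ref{th-rigid} applies to $g$.

In particular, let $\Gamma$ be the stabilizer of a negative vertex in the group $\Lambda$ generated by the root groups of a thick locally finite Moufang twin tree. It is a lattice of Nagao type on the positive tree, commensurated by $\Lambda$ \cite[Section 3.3]{AR}. The translations of the standard twin apartment show that its cusp group is self-similar. It is residually finite, because it acts faithfully, with a fixed vertex, on the locally finite negative tree. So the criterion above and Theorem \ref{th-dense} apply to these lattices, with no assumption on the commutators of the root groups.
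\end{example}

\end{document}
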